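\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{prob}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sol}{\mathcal{S}ol}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
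\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wSL}{\widetilde{SL}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}

\begin{document}

\title[$K$-type formulas on split real groups]{$K$-type formulas for intertwining differential operators on split real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split real reductive group, linear or not. We determine exactly which intertwining differential operators between principal series of $G$ have a non-zero solution. The proof factors the operator attached to a root, on each $K$-type, into gamma functions. This also gives product formulas of Sylvester type for the determinants, and estimates for the $K$-multiplicities of the solutions. For $GL(n,\R)$ we obtain the $K$-type formula of the solution space of every intertwining differential operator on a principal series with dominant parameter. We do so by showing that the image is a standard module, whose parameter is computed by the Richardson--Springer action on clans.
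\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

An invariant differential equation on a real flag manifold cuts out a subrepresentation of an induced representation, and many small representations of reductive groups arise in this way. The first two questions about such an equation are whether it has a global solution, and how the solutions decompose under a maximal compact subgroup $K$. The Peter--Weyl theorem of Kubo and {\O}rsted \cite{KO19} turns both questions into linear algebra on each $K$-type. The matrices that occur grow with the $K$-type, however, and their kernels seem to have been found only for particular families of operators. In \cite{KO21} this was done for the Heisenberg ultrahyperbolic operator $\square_s$ of $\wSL(3,\R)$ by means of hypergeometric and Heun equations, and the associated tridiagonal determinants were split into linear factors.

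We prove three theorems in which the rank of the group and the order of the operator are arbitrary. They concern the existence of solutions, the determinants, and the $K$-type formulas.

\subsection{Intertwining differential operators $\cD_{\lambda,\mu}$}

Let $G$ be a real reductive group of Harish-Chandra class whose Lie algebra $\fg_0$ is split. Examples are $GL(n,\R)$ and all connected split semisimple groups with finite center. Fix a minimal parabolic subgroup $B=MAN$ with $M\subset K$; the group $M$ is finite. Let $\Delta\supset\Delta^+$ be the roots and the positive roots of $\fa$ in $\fg$, and let $\rho$ be half the sum of $\Delta^+$. For $\sigma\in\Irr(M)$ and $\lambda\in\fa^*$, we write $I(\sigma,\lambda)$ for the space of smooth functions on $G$ with values in $\sigma$ such that
\[
f(gyan)=\sigma(y)^{-1}a^{-\lambda-\rho}f(g)\qquad(yan\in MAN).
\]

Let $\cM(\lambda)$ be the Verma module with highest weight $\lambda-\rho$ and generator $v_\lambda$. An embedding $\cM(\mu)\subset\cM(\lambda)$ is unique up to a scalar and has the form $v_\mu\mapsto u_{\lambda,\mu}v_\lambda$ with $u_{\lambda,\mu}\in\cU(\bar\fn)$. By infinitesimal right translation $R$, it defines an intertwining operator
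\[
\cD_{\lambda,\mu}:=R(u_{\lambda,\mu})\colon I(\sigma,-\lambda)\longrightarrow I(\sigma_\mu,-\mu),
\qquad \sigma_\mu:=\sigma\otimes\chi_{\lambda-\mu}.
\]
Here $\chi_\nu\colon M\to\{\pm1\}$ is the character by which $M$ acts on the weight $\nu$ in $\cU(\fg)$. By the duality theorem \cite{CS90,KP16}, every non-zero intertwining differential operator between principal series is of this form. Let $\Sol(\lambda,\mu;\sigma)$ denote the space of $K$-finite vectors in the kernel of $\cD_{\lambda,\mu}$.

\begin{prob}\label{prob}
\textup{(1)} Decide when $\Sol(\lambda,\mu;\sigma)\neq\{0\}$. \textup{(2)} Find the multiplicity $[\Sol(\lambda,\mu;\sigma):V]$ of each $V\in\Irr(K)$.
\end{prob}

\subsection{Existence of solutions}

Each root $\alpha$ gives an element $H_\alpha\in\ii\,\fk_0$ and an element $m_\alpha=\exp(-\pi\ii H_\alpha)\in M$ (Section \ref{subsec:notation}). The operator $\frac12(\sigma(m_\alpha)+\sigma(m_\alpha)^{-1})$ is a scalar $\kappa_\alpha(\sigma)$. We put
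\[
\Sigma=\Sigma(\sigma,\lambda):=\{\alpha\in\Delta:\ \cos\pi\pr\lambda\alpha=-\kappa_\alpha(\sigma)\}.
\]
For linear groups this is the parity condition of \cite{SV80}. Let $\Delta_\lambda$ be the system of roots $\alpha$ with $\pr\lambda\alpha\in\Z$, and let $\Pi_\lambda$ be the simple system of $\Delta^+_\lambda:=\Delta_\lambda\cap\Delta^+$. Write $\Inv(s_\beta):=\{\alpha\in\Delta^+:s_\beta\alpha<0\}$. We call $\beta\in\Delta_\lambda^+$ \emph{inert} if $\Inv(s_\beta)\cap\Sigma=\emptyset$.

Our first theorem answers Problem \ref{prob}(1) for all operators and all parameters.

\begin{thm}\label{thm:A}
Let $\cM(\mu)\subset\cM(\lambda)$ and $\sigma\in\Irr(M)$. Then the following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $\Sol(\lambda,\mu;\sigma)=\{0\}$.
\item $\cD_{\lambda,\mu}\colon I(\sigma,-\lambda)_K\to I(\sigma_\mu,-\mu)_K$ is bijective.
\item $\lambda-\mu$ is a linear combination of inert roots belonging to $\Pi_\lambda$.
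\end{enumerate}
\end{thm}

\subsection{Determinants of Sylvester type}\label{subsec:introdet}

By the theorem of Bernstein--Gelfand--Gelfand \cite[Ch.~5]{Hum08}, every $\cD_{\lambda,\mu}$ is a composition of operators for which
\begin{equation}\label{eqn:refl}
\mu=s_\beta\lambda=\lambda-m\beta,\qquad \beta\in\Delta^+,\quad m=\pr\lambda\beta\in\Z_{>0}.
\end{equation}
The operator $\square_s$ is the case in which $G=\wSL(3,\R)$, $\beta$ is the highest root, and $m=1$.

We define a \emph{descent sequence} $(\gamma_1,\dots,\gamma_k)$ for $\beta$ recursively. It is empty if $\beta$ is simple. Otherwise, choose a simple root $\alpha$ with $\pr\beta\alpha>0$ and a descent sequence $(\gamma'_2,\dots,\gamma'_k)$ for $s_\alpha\beta$, and take $(\alpha,s_\alpha\gamma_2',\dots,s_\alpha\gamma'_k)$. Put
\[
a_j:=\pr\lambda{\gamma_j},\qquad b_j:=\pr\mu{\gamma_j}.
\]
The differences $a_j-b_j$ are positive integers. Let $r$ be the number of indices $j$ with $\gamma_j\in\Sigma$, where $j$ is counted twice if $a_j\in\Z$ and $a_j>0>b_j$.

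For $V\in\Irr(K)$, set $E_V(\sigma):=\Hom_M(V,\sigma)$. Even functions of $H_\alpha$ act on this space, and $\cD_{\lambda,\mu}$ induces a linear map $E_V(\sigma)\to E_V(\sigma_\mu)$. We define
\begin{gather}
p_m(h):=\prod_{l=0}^{m-1}(h-m+1+2l),\qquad
e_a(h):=\#\{\varepsilon\in\{\pm1\}:\varepsilon h\in a-1-2\Z_{\ge0}\},\notag\\
d_V:=\sum_{j=1}^k\Big(\tr\big(e_{a_j}(H_{\gamma_j})\,\big|\,E_V(\sigma)\big)-\tr\big(e_{b_j}(H_{\gamma_j})\,\big|\,E_V(\sigma_\mu)\big)\Big).\label{eqn:dV}
\end{gather}
Thus $d_V$ is a signed count of weights of $V$.

\begin{thm}\label{thm:B}
Assume \eqref{eqn:refl}, and fix a descent sequence for $\beta$.
\begin{enumerate}[\normalfont(1)]
\item If no $\gamma_j$ lies in $\Sigma$, then $[\Sol(\lambda,\mu;\sigma):V]$ is the dimension of the kernel of $p_m(H_\beta)$ on $E_V(\sigma)$.
\item Suppose $\beta\notin\Sigma$. Then $\dim E_V(\sigma)=\dim E_V(\sigma_\mu)$. As $\lambda$ varies in the hyperplane $\pr\lambda\beta=m$, the determinant of $\cD_{\lambda,\mu}$ on $E_V(\sigma)$ is a non-zero constant times a product of factors $\pr\lambda{\gamma_j}-c$. The number of factors vanishing at the given $\lambda$ is $d_V$, and
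\[
[\Sol(\lambda,\mu;\sigma):V]\ \le\ d_V\ \le\ r\,[\Sol(\lambda,\mu;\sigma):V].
\]
In particular, $V$ occurs if and only if $d_V>0$, and its multiplicity equals $d_V$ when $r\le1$.
\end{enumerate}
\end{thm}

\subsection{$K$-type formulas for $GL(n,\R)$}\label{subsec:introGL}

Now let $G=GL(n,\R)$ and $K=O(n)$. Fix a representative $z$ of each class in $\C/\Z$. For $a\in z+\Z$, define characters of $\R^\times$ by
\[
\chi(a,+)(x):=|x|^zx^{a-z},\qquad\chi(a,-):=\chi(a,+)\sgn.
\]
For $b-a\in\Z_{>0}$, let $D(a,b)$ be the essentially discrete series of $GL(2,\R)$ with infinitesimal character $(a,b)$. Put $D(a,a):=\chi(a,+)\times\chi(a,-)$, where $\times$ denotes normalized induction. In both cases the $O(2)$-types are $\tau_{b-a+1},\tau_{b-a+3},\dots$, where $\tau_l$ has $SO(2)$-weights $\pm l$.

We call $\lambda\in\C^n$ \emph{dominant} if $\lambda_i-\lambda_j\notin\Z_{<0}$ for all $i<j$. Divide $\{1,\dots,n\}$ into \emph{classes} according to $\lambda_i$ modulo $\Z$. The integral Weyl group $W_\lambda$ consists of the permutations preserving each class. Its simple reflections are the transpositions $s=(i\ i')$, where $i<i'$ are consecutive in their class.

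A \emph{clan} is an involution $c\in W_\lambda$ together with a sign $\eta_i$ at each fixed point $i$. Its $2$-cycles are called \emph{arcs}. Let $X(c,\lambda)$ be the $(\fg,K)$-module given by the $\times$-product of $\chi(-\lambda_i,\eta_i)$ for the fixed points and $D(-\lambda_i,-\lambda_j)$ for the arcs $i<j$, the factors being ordered by $i$. We have $I(\sigma,-\lambda)_K=X(c_\sigma,\lambda)$ for a unique clan $c_\sigma$ without arcs.

For a simple reflection $s=(i\ i')$, define a clan $c*s$ as follows.
\begin{enumerate}[(a)]
\item If $i$ and $i'$ are fixed and have opposite signs, join them by an arc.
\item If $i$ and $i'$ are not both fixed and $c(i)<c(i')$, interchange them, together with any sign.
\item In the remaining cases, put $c*s:=c$.
\end{enumerate}
For a reduced word $x=s_1\cdots s_l$ in $W_\lambda$, put $c*x:=(\cdots(c*s_1)*\cdots)*s_l$. This is the monoid action of Richardson and Springer \cite{RS90} on the $GL_p\times GL_q$-orbits in a flag variety; see \cite{Yam97} for clans and \cite{CT09} for their role as Langlands parameters.

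For dominant $\lambda$, the operators defined on $I(\sigma,-\lambda)$ are the $\cD_{\lambda,x\lambda}$ with $x\in W_\lambda$.

\begin{thm}\label{thm:C}
Let $G=GL(n,\R)$, let $\lambda$ be dominant, and let $x\in W_\lambda$. Then
\[
I(\sigma,-\lambda)_K/\Sol(\lambda,x\lambda;\sigma)\ \simeq\ X(c_\sigma*x,\lambda).
\]
Suppose that $c_\sigma*x$ has the arcs $i_t<j_t$ $(1\le t\le p)$, and put $l_t:=\lambda_{i_t}-\lambda_{j_t}$. Let $\varepsilon$ be the character of $O(1)^{n-2p}$ obtained by restricting the characters attached to its fixed points, and let $S:=O(2)^p\times O(1)^{n-2p}$. Then
\begin{multline*}
[\Sol(\lambda,x\lambda;\sigma):V]=\dim\Hom_M(V,\sigma)\\
-\sum_{k_1,\dots,k_p\ge0}\dim\Hom_S\big(V,\ \tau_{l_1+1+2k_1}\boxtimes\cdots\boxtimes\tau_{l_p+1+2k_p}\boxtimes\varepsilon\big).
\end{multline*}
\end{thm}

The parameter $\lambda$ may be singular or non-integral. Corollary \ref{cor:ext} weakens the dominance hypothesis and treats antidominant targets. The formulas for $SL(n,\R)$ follow by restriction.

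\subsection{Earlier work}

Kable \cite{Kab12} computed the dimensions of the spaces of $K$-type solutions to $\square_s$ for $SL(n,\R)$; see \cite{vH26} for recent work on the corresponding degenerate principal series. Kubo and {\O}rsted found $K$-type formulas for several operators of $\wSL(3,\R)$ in \cite{KO19,KO21}, and for operators over real projective space in \cite{KO24}. The operators $\cD_{\lambda,\mu}$ for $SL(3,\R)$ are written out in \cite{KPV25}. Table \ref{table} compares the results for principal series.

\begin{table}[ht]
\caption{Results on Problem \ref{prob}}\label{table}
\small
\begin{tabular}{c||c|c|c}
\hline
 & group & operators & result\\ \hline
\cite{KO21} & $\wSL(3,\R)$ & $\square_s$ & existence, $K$-type formulas\\ \hline
Theorem \ref{thm:A} & split & all & existence\\ \hline
Theorem \ref{thm:B} & split & as in \eqref{eqn:refl} & determinants, multiplicities\\ \hline
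Theorem \ref{thm:C} & $GL(n,\R)$ & all with $\lambda$ dominant & image, $K$-type formulas\\ \hline
\end{tabular}
\end{table}

The factorization behind Theorems \ref{thm:A} and \ref{thm:B} is a counterpart on $K$-types of the formula of Malikov, Feigin and Fuchs \cite{MFF86}. Its gamma factors are those of the rank-one intertwining integrals \cite{Sch71}, for whose determinants see \cite{Coh74,Lee12}. The order count \eqref{eqn:dV} is modeled on Jantzen's sum formula \cite{Jan79}. Theorem \ref{thm:C} combines wall-crossing functors \cite{Jan79,Vog81} with the injectivity of Whittaker models \cite{Jac09}.

Our results give the $K$-type formula of every intertwining differential operator for $\wSL(3,\R)$ (Remark \ref{rem:SL3}). They do not settle Problem \ref{prob}(2) in general. When $r\geq 2$, Theorem \ref{thm:B}(2) determines the multiplicities only up to a factor $r$. When $\beta$ and some $\gamma_j$ both lie in $\Sigma$, our general argument gives only a lower bound.

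\subsection{Organization}

Section \ref{sec:PW} sets up compact models and studies the set $\Sigma$. The factorization is proved in Section \ref{sec:fact} and applied to Theorems \ref{thm:A} and \ref{thm:B} in Section \ref{sec:det}. Section \ref{sec:GL} contains the proof of Theorem \ref{thm:C}, and Section \ref{sec:ex} gives examples.

\section{Compact models and the set $\Sigma$}\label{sec:PW}

In this section we reduce Problem \ref{prob} to the spaces $E_V(\sigma)$ and prove two lemmas on roots.

\subsection{Notation}\label{subsec:notation}

Let $\theta$ be the Cartan involution. For $\alpha\in\Delta^+$, choose root vectors $X_{\pm\alpha}\in\fg_0$ with $X_{-\alpha}=-\theta X_\alpha$ and $[X_\alpha,X_{-\alpha}]=\alpha^\vee$. They are unique up to a common sign. Put
\[
Z_{\pm\alpha}:=X_{-\alpha}-X_\alpha\in\fk_0,\qquad H_\alpha:=\ii Z_\alpha,\qquad w_\alpha:=\exp(\tfrac\pi2Z_\alpha),\qquad m_\alpha:=w_\alpha^2.
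\]
The element $H_\alpha$ is diagonalizable with real eigenvalues on every finite-dimensional representation of $K$. We have $\exp(tZ_\alpha)\in M$ if and only if $t\in\pi\Z$, and
\begin{equation}\label{eqn:rel}
\Ad(y)Z_\alpha=\chi_\alpha(y)Z_\alpha\quad(y\in M),\qquad
\chi_\nu(m_\alpha)=(-1)^{\pr\nu\alpha},\qquad
\Ad(w_\alpha)Z_\gamma=\pm Z_{s_\alpha\gamma}.
\end{equation}
So even functions of $H_\alpha$ commute with $M$. In particular $\cos\pi H_\alpha=\frac12(m_\alpha+m_\alpha^{-1})$ does, which shows that $\kappa_\alpha(\sigma)$ is well defined.

We regard $E_V(\sigma)$ as $(V^*\otimes\sigma)^M$ and let $\cU(\fk)$ act on the factor $V^*$. Then
\begin{equation}\label{eqn:cos}
\cos\pi H_\alpha=\kappa_\alpha(\sigma)\quad\text{on }E_V(\sigma).
\end{equation}

\subsection{Compact models}

By the Iwasawa decomposition, $u\mapsto uv_\lambda$ is a bijection from $\cU(\fk)$ onto $\cM(\lambda)$. Following \cite{KO19}, the \emph{compact model} of $u=u_{\lambda,\mu}$ is the element $u^\flat\in\cU(\fk)$ with $u^\flat v_\lambda=uv_\lambda$. Its uniqueness gives
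\begin{equation}\label{eqn:flat}
\Ad(y)u_{\lambda,\mu}^\flat=\chi_{\lambda-\mu}(y)u_{\lambda,\mu}^\flat\quad(y\in M),\qquad
(u_{\mu,\nu}u_{\lambda,\mu})^\flat=u_{\mu,\nu}^\flat u_{\lambda,\mu}^\flat.
\end{equation}

\begin{lem}[{cf.\ \cite[Thm.~1.2]{KO19}}]\label{lem:PW}
We have $I(\sigma,-\lambda)_K\simeq\bigoplus_VV\otimes E_V(\sigma)$, and $\cD_{\lambda,\mu}$ acts by $1\otimes u^\flat_{\lambda,\mu}$. Hence $[\Sol(\lambda,\mu;\sigma):V]$ is the dimension of the kernel of $u^\flat_{\lambda,\mu}\colon E_V(\sigma)\to E_V(\sigma_\mu)$.
\end{lem}

\begin{proof}
The isomorphism sends $v\otimes w$ to the function $k\mapsto\langle v,kw\rangle$ on $K$. Every $f\in I(\sigma,-\lambda)$ is a highest weight vector of weight $\lambda-\rho$ for $R$. Therefore $R(u)f=R(u^\flat)f$.
\end{proof}

\begin{lem}\label{lem:rank1}
If $\alpha$ is simple and $m=\pr\lambda\alpha\in\Z_{\ge0}$, then $(X_{-\alpha}^m)^\flat=(-\ii)^mp_m(H_\alpha)$.
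\end{lem}

\begin{proof}
We may work in the Verma module for $\mathfrak{sl}(2,\C)$ generated by $v_\lambda$. There $X_{-\alpha}^mv_\lambda=q(Z_\alpha)v_\lambda$ for a monic polynomial $q$ of degree $m$. The quotient by the submodule generated by this vector is $m$-dimensional and is cyclic under $Z_\alpha$. So $q$ is the characteristic polynomial of $Z_\alpha$ on it. The eigenvalues of $H_\alpha$ on this quotient are $m-1,m-3,\dots,1-m$.
\end{proof}

\subsection{Inert roots}

By \eqref{eqn:rel}, we have
\begin{equation}\label{eqn:Sinv}
\Sigma(\sigma_\mu,\mu)=\Sigma(\sigma,\lambda)\quad\text{whenever }\lambda-\mu\in\Z\Delta.
\end{equation}
The system $\Delta_\lambda$ and the set of inert roots are therefore also unchanged.

\begin{lem}\label{lem:stable}
If $\beta\in\Delta_\lambda\setminus\Sigma$, then $s_\beta\Sigma=\Sigma$.
\end{lem}

\begin{proof}
Put $m=\pr\lambda\beta$. Since $\pr\lambda{(s_\beta\alpha)}=\pr\lambda\alpha-m\pr\beta\alpha$, it suffices to show that
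\[
\kappa_{s_\beta\alpha}(\sigma)=(-1)^{m\pr\beta\alpha}\kappa_\alpha(\sigma).
\]
We have $m_{s_\beta\alpha}^{\pm1}=w_\beta m_\alpha w_\beta^{-1}$. If $\pr\beta\alpha$ is even, this element is $m_\alpha$, and we are done. If $\pr\beta\alpha$ is odd, it is $m_\beta m_\alpha$, and $m_\alpha m_\beta m_\alpha^{-1}=m_\beta^{-1}$. There are then two cases.

If $\kappa_\beta(\sigma)=\pm1$, then $\sigma(m_\beta)$ is a scalar. It equals $(-1)^m$ because $\beta\notin\Sigma$, and the identity follows. Otherwise $\sigma(m_\beta)$ has two eigenspaces, which are interchanged by $\sigma(m_\alpha)$ and by $\sigma(m_\beta m_\alpha)$. Both operators have trace zero, so both sides vanish.
\end{proof}

\begin{lem}\label{lem:inert}
A root $\beta\in\Delta_\lambda^+$ is inert if and only if it is a linear combination of inert roots in $\Pi_\lambda$.
\end{lem}

\begin{proof}
Put $\Sigma^+=\Sigma\cap\Delta^+$ and $\xi=\sum_{\alpha\in\Sigma^+}\alpha^\vee$. Let $\beta\in\Delta_\lambda^+\setminus\Sigma$. By Lemma \ref{lem:stable}, $s_\beta$ permutes $\Sigma^+\setminus\Inv(s_\beta)$. Hence
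\[
\langle\beta,\xi\rangle=\sum_{\alpha\in\Sigma\cap\Inv(s_\beta)}\pr\beta\alpha.
\]
Each term is positive. So $\langle\beta,\xi\rangle\ge0$, with equality exactly when $\beta$ is inert.

Suppose that $\beta$ is inert and $\beta\notin\Pi_\lambda$. Choose $\delta\in\Pi_\lambda$ with $\pr\beta\delta>0$. Then $\delta\in\Inv(s_\beta)$, so $\delta\notin\Sigma$ and $s_\delta\beta\in\Delta_\lambda^+\setminus\Sigma$. The identity
\[
0=\langle\beta,\xi\rangle=\langle s_\delta\beta,\xi\rangle+\pr\beta\delta\langle\delta,\xi\rangle
\]
shows that $\delta$ and $s_\delta\beta$ are inert. Induction on the height gives one implication.

Conversely, the reflections in inert roots preserve $\Sigma^+$. If $\beta$ lies in the span of the inert roots in $\Pi_\lambda$, then $s_\beta$ is a product of such reflections. Thus $s_\beta$ preserves $\Sigma^+$, and $\beta$ is inert.
\end{proof}

\section{Factorization of the compact model}\label{sec:fact}

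Our goal here is Theorem \ref{thm:fact}, which reduces the operator attached to any root to the polynomial $p_m$.

Fix $\beta\in\Delta^+$ and $m\in\Z_{>0}$, and let $\mathcal H$ be the hyperplane $\pr\lambda\beta=m$. Write $\beta=\sum n_i\alpha_i$ in terms of the simple roots. By Shapovalov's theorem \cite[Thm.~4.12]{Hum08}, the element $u_\beta(\lambda):=u_{\lambda,s_\beta\lambda}$ can be normalized so that it depends polynomially on $\lambda\in\mathcal H$ and
\begin{equation}\label{eqn:lead}
u_\beta(\lambda)=\prod_iX_{-\alpha_i}^{mn_i}+(\text{terms of lower degree}).
\end{equation}
Then $u_\beta^\flat(\lambda)$ is also polynomial in $\lambda$.

Fix a descent sequence $(\gamma_1,\dots,\gamma_k)$ for $\beta$. If $\alpha\ne\beta$ is simple and $\pr\beta\alpha>0$, then $s_\beta$ has length two more than $s_\alpha s_\beta s_\alpha$. By induction we get
\begin{equation}\label{eqn:Inv}
\Inv(s_\beta)=\{\beta\}\sqcup\{\gamma_j,\,-s_\beta\gamma_j:1\le j\le k\},\qquad\pr\beta{\gamma_j}>0.
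\end{equation}
We set
\[
\Phi_a(h):=\Gamma\Big(\frac{1-a+h}2\Big)\Gamma\Big(\frac{1-a-h}2\Big),\qquad
A_\beta(\nu):=\Phi_{\pr\nu{\gamma_1}}(H_{\gamma_1})\cdots\Phi_{\pr\nu{\gamma_k}}(H_{\gamma_k}).
\]
The function $\Phi_a(h)$ is even in $h$. As a function of $a$ it has no zeros, and its pole at $a$ has order $e_a(h)$.

\begin{thm}\label{thm:fact}
There is a constant $C\ne0$ such that, on every finite-dimensional representation of $K$,
\[
u_\beta^\flat(\lambda)=C\,A_\beta(s_\beta\lambda)\,p_m(H_\beta)\,A_\beta(\lambda)^{-1}
\]
as meromorphic functions of $\lambda\in\mathcal H$.
\end{thm}

\begin{proof}
We use induction on $k$. The case $k=0$ is Lemma \ref{lem:rank1}. For $k>0$, put
\[
\alpha=\gamma_1,\quad H=H_\alpha,\quad\beta'=s_\alpha\beta,\quad a=\pr\lambda\alpha,\quad N=m\pr\beta\alpha,
\]
so that $\pr{s_\beta\lambda}\alpha=a-N$. We claim that
\begin{equation}\label{eqn:rec}
u_\beta^\flat(\lambda)=2^N\,\Phi_{a-N}(H)\;w_\alpha\,u_{\beta'}^\flat(s_\alpha\lambda)\,w_\alpha^{-1}\;\Phi_a(H)^{-1}.
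\end{equation}
The theorem follows from \eqref{eqn:rec} and \eqref{eqn:rel}, since $\Phi_a$ is even and $p_m$ is even or odd.

First let $a$ be an integer with $a\ge N$. Then $\cM(s_\alpha s_\beta\lambda)$ embeds in $\cM(\lambda)$ through $\cM(s_\beta\lambda)$ and also through $\cM(s_\alpha\lambda)$. The two embeddings are proportional, and \eqref{eqn:lead} shows that
\[
X_{-\alpha}^{a-N}u_\beta(\lambda)=u_{\beta'}(s_\alpha\lambda)X_{-\alpha}^a.
\]
By \eqref{eqn:flat} and Lemma \ref{lem:rank1},
\begin{equation}\label{eqn:square}
p_{a-N}(H)\,u_\beta^\flat(\lambda)=(-\ii)^N\,u_{\beta'}^\flat(s_\alpha\lambda)\,p_a(H).
\end{equation}

Let $U$ and $U'$ be the blocks of $u^\flat_\beta(\lambda)$ and $u^\flat_{\beta'}(s_\alpha\lambda)$ that map the $h$-eigenspace of $H$ to the $h'$-eigenspace. Conjugation by $m_\alpha=\exp(-\pi\ii H)$ multiplies both elements by $(-1)^N$. So $U$ and $U'$ vanish unless $q:=h'-h$ lies in $N+2\Z$, which we now assume. Conjugation by $w_\alpha$ multiplies $U'$ by $(-\ii)^q$. Thus \eqref{eqn:rec} amounts to
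\begin{equation}\label{eqn:block}
U=2^N(-\ii)^q\,\frac{\Phi_{a-N}(h')}{\Phi_a(h)}\,U'.
\end{equation}
Since $(N\pm q)/2\in\Z$, the fraction is a rational function of $a$. Hence both sides are rational functions on $\mathcal H$. As $a$ is not constant on $\mathcal H$, it suffices to check \eqref{eqn:block} for infinitely many values of $a$.

Take an integer $a\ge N$ such that $\zeta:=(h+a+1)/2\notin\Z$; there are infinitely many. We have $p_a(h)=2^a\Gamma(\zeta)/\Gamma(\zeta-a)$ and $\Phi_a(h)=\Gamma(\zeta-a)\Gamma(1-\zeta)$, and all these values are finite and non-zero. Euler's reflection formula gives
\[
p_a(h)\Phi_a(h)=\frac{2^a\pi}{\sin\pi\zeta}.
\]
Replacing $(a,h)$ by $(a-N,h')$ adds the integer $(q-N)/2$ to $\zeta$. Therefore
\[
\frac{p_a(h)}{p_{a-N}(h')}=2^N(-\ii)^{q-N}\,\frac{\Phi_{a-N}(h')}{\Phi_a(h)}.
\]
Inserting this in \eqref{eqn:square} yields \eqref{eqn:block}.
\end{proof}

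\section{Determinants and the existence of solutions}\label{sec:det}

We now deduce Theorems \ref{thm:B} and \ref{thm:A} from the factorization. In Sections \ref{subsec:B} and \ref{subsec:pos} we assume \eqref{eqn:refl}. Choose $\nu\in\fa^*$ with $\pr\nu\beta=0$ and $\pr\nu{\gamma_j}\ne0$ for all $j$, and put
\[
U(t):=u_\beta^\flat(\lambda+t\nu)\colon E_V(\sigma)\longrightarrow E_V(\sigma_\mu).
\]
This map is polynomial in $t$. By Theorem \ref{thm:fact},
\begin{equation}\label{eqn:Ut}
U(t)=C\,A_\beta(\mu+t\nu)\,p_m(H_\beta)\,A_\beta(\lambda+t\nu)^{-1}.
\end{equation}
Each factor of $A_\beta$ preserves both $E_V(\sigma)$ and $E_V(\sigma_\mu)$.

\subsection{Proof of Theorem \ref{thm:B}}\label{subsec:B}

If $e_a(h)\ne0$, then $\cos\pi h=-\cos\pi a$. So \eqref{eqn:cos} and \eqref{eqn:Sinv} show that, for $\gamma_j\notin\Sigma$, the two factors with index $j$ in \eqref{eqn:Ut} are holomorphic and invertible at $t=0$. Part (1) follows from this and Lemma \ref{lem:PW}.

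Suppose that $\beta\notin\Sigma$. The zeros $h$ of $p_m$ satisfy $\cos\pi h=-\cos\pi m\ne\kappa_\beta(\sigma)$, and $\kappa_\beta(\sigma_\mu)=\kappa_\beta(\sigma)$. Thus $p_m(H_\beta)$ maps each of $E_V(\sigma)$ and $E_V(\sigma_\mu)$ injectively into the other, and so
\begin{equation}\label{eqn:bij}
p_m(H_\beta)\colon E_V(\sigma)\longrightarrow E_V(\sigma_\mu)\quad\text{is bijective}.
\end{equation}
By Theorem \ref{thm:fact}, the determinant of $u^\flat_\beta$ on $E_V(\sigma)$ is a non-zero polynomial on $\mathcal H$. Its zeros lie in a locally finite union of hyperplanes on which some $\pr\cdot{\gamma_j}$ is constant. It is therefore a product of linear factors of the stated form. The number of factors vanishing at $\lambda$ is the order of $\det U(t)$ at $t=0$, and this order is $d_V$ by \eqref{eqn:Ut}.

Let $t^{l_1},t^{l_2},\dots$ be the elementary divisors of $U(t)$ over $\C[[t]]$. Then $d_V=\sum l_i$, and $\dim\ker U(0)$ is the number of positive $l_i$. It remains to show that $l_i\le r$ for all $i$. This says that
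\[
U(t)^{-1}=C^{-1}A_\beta(\lambda+t\nu)\,p_m(H_\beta)^{-1}A_\beta(\mu+t\nu)^{-1}
\]
has a pole of order at most $r$. The index $j$ contributes at most
\begin{equation}\label{eqn:maxmin}
\max_he_{a_j}(h)-\min_he_{b_j}(h)
\end{equation}
to this order. Here $h$ runs over the eigenvalues of $H_{\gamma_j}$ allowed by \eqref{eqn:cos} on $E_V(\sigma)$ and $E_V(\sigma_\mu)$, respectively.

If $\gamma_j\notin\Sigma$, the contribution is $0$. If $\gamma_j\in\Sigma$ and $a_j\notin\Z$, then $e_{a_j}\le1$, so it is at most $1$. Finally, for $a\in\Z$ and $h\in a-1+2\Z$, we have
\[
e_a(h)=\begin{cases}1+\sgn(a)&\text{if }|h|<|a|,\\1&\text{otherwise}.\end{cases}
\]
So if $\gamma_j\in\Sigma$ and $a_j\in\Z$, then \eqref{eqn:maxmin} is at most $2$ when $a_j>0>b_j$, and at most $1$ otherwise. The sum of these bounds is $r$. \qed

\subsection{A positivity argument}\label{subsec:pos}

The terms of $d_V$ have both signs. To see that they do not cancel for all $V$, we sum them against a function concentrated at the identity of $K$.

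Let $\varphi\ge0$ be a smooth class function on $K$ with $\varphi(1)>0$ and $\varphi(k^{-1})=\varphi(k)$. Write $\varphi(k)=\sum_Vc_V\tr(k|V^*)$; then $\sum_V|c_V|\dim V<\infty$. For a root $\gamma$, let $f_\gamma(t)$ equal $\varphi(\exp tZ_\gamma)$ for $|t|<\pi/2$ and $0$ elsewhere. Put
\[
\hat f_\gamma(h):=\int f_\gamma(t)e^{\ii ht}\,dt.
\]
The functions $f_\gamma$ and $\hat f_\gamma$ are even.

\begin{lem}\label{lem:trace}
Let $n_\sigma(h)$ be the multiplicity of $e^{\pi\ii h}$ as an eigenvalue of $\sigma(m_\gamma)$. If the support of $\varphi$ is small enough, then, for every bounded even function $F$ on $\R$,
\[
\sum_Vc_V\tr\big(F(H_\gamma)\,\big|\,E_V(\sigma)\big)=\frac1{\pi|M|}\sum_{h\in\R}n_\sigma(h)F(h)\hat f_\gamma(h).
\]
\end{lem}

\begin{proof}
Choose $d\in\Z_{>0}$ with $m_\gamma^{2d}=1$. For $h\in\frac1d\Z$, the projection onto the $h$-eigenspace of $H_\gamma$ is
\[
\frac1{2\pi d}\int_0^{2\pi d}e^{\ii ht}\exp(tZ_\gamma)\,dt.
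\]
Averaging over $M$, we find that the left-hand side equals
\[
\frac1{|M|}\sum_{h\in\frac1d\Z}F(h)\sum_{y\in M}\tr\sigma(y)\,\frac1{2\pi d}\int_0^{2\pi d}e^{\ii ht}\varphi(\exp(tZ_\gamma)y)\,dt.
\]
If the support is small, the integrand vanishes unless $t$ is close to some $l\pi$ with $l\in\Z$ and $y=m_\gamma^{-l}$. The sum over $y$ is therefore
\[
\frac1{2\pi d}\sum_{l=0}^{2d-1}e^{\pi\ii hl}\tr\sigma(m_\gamma^{-l})\,\hat f_\gamma(h)=\frac1\pi n_\sigma(h)\hat f_\gamma(h).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:refl}
If $\beta$ is inert, then $\cD_{\lambda,\mu}$ is bijective on $K$-finite vectors. If $\beta$ is not inert, then $\Sol(\lambda,\mu;\sigma)\ne\{0\}$.
\end{prop}

\begin{proof}
If $\beta$ is inert, then neither $\beta$ nor any $\gamma_j$ lies in $\Sigma$. So $U(0)$ is bijective for every $V$, by \eqref{eqn:Ut} and \eqref{eqn:bij}.

Suppose that $\beta\in\Sigma$. Apply Lemma \ref{lem:trace} to $\gamma=\beta$ and the indicator function $F$ of $\{\pm(m-1)\}$. We have $n_\sigma(m-1)=\dim\sigma$, and $\hat f_\beta(m-1)>0$ if the support of $\varphi$ is small. Hence $p_m(H_\beta)$ has a non-zero kernel on some $E_V(\sigma)$. By \eqref{eqn:Ut}, so does $U(t)$ for small $t\neq0$. Semicontinuity of the rank then gives
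\[
\dim\ker U(0)\ge\dim\ker\big(p_m(H_\beta)|E_V(\sigma)\big)>0.
\]

Suppose finally that $\beta\notin\Sigma$ and $\beta$ is not inert. By \eqref{eqn:Inv} and Lemma \ref{lem:stable}, some $\gamma_j$ lies in $\Sigma$. For such $j$, take $\gamma=\gamma_j$ in Lemma \ref{lem:trace}. For $h\in a_j-1+2\Z$, the number $n_\sigma(h)+n_\sigma(-h)$ is $2\dim\sigma$ if $a_j\in\Z$, and $\dim\sigma$ otherwise. The same number is obtained from $(\sigma_\mu,b_j)$. Thus
\[
\sum_Vc_Vd_V=\sum_{j:\,\gamma_j\in\Sigma}C_j\big(S_j(a_j)-S_j(b_j)\big),\qquad
S_j(a):=\sum_{l\ge0}\hat f_{\gamma_j}(a-1-2l),
\]
with constants $C_j>0$. Abel summation of a geometric series gives, for real $a$,
\[
S_j(a)-S_j(a-1)=\sum_{l\ge0}(-1)^l\hat f_{\gamma_j}(a-1-l)=\int f_{\gamma_j}(t)\,\frac{\cos((a-\frac12)t)}{2\cos(t/2)}\,dt.
\]
If the support of $\varphi$ is small, this is positive for each of the finitely many values $a=b_j+1,\dots,a_j$. Hence $\sum_Vc_Vd_V>0$, and so $d_V\ne0$ for some $V$. That $V$ occurs in $\Sol(\lambda,\mu;\sigma)$ by Theorem \ref{thm:B}(2).
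\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Write $\cD_{\lambda,\mu}$ as a composition of operators of the form \eqref{eqn:refl}, attached to $(\beta_1,m_1),\dots,(\beta_l,m_l)$ in the order in which they are applied. By \eqref{eqn:Sinv}, the set of inert roots is the same at every step.

If all $\beta_i$ are inert, then $\cD_{\lambda,\mu}$ is bijective by Proposition \ref{prop:refl}. Otherwise, consider the first $\beta_i$ that is not inert. The earlier factors are bijective and this factor has a kernel, so $\Sol(\lambda,\mu;\sigma)\ne\{0\}$. Thus (i) and (ii) are both equivalent to all $\beta_i$ being inert.

Now $\lambda-\mu=\sum m_i\beta_i$, and each $\beta_i$ is a non-negative combination of $\Pi_\lambda$. By Lemma \ref{lem:inert}, all $\beta_i$ are inert if and only if (iii) holds. \qed

\section{$K$-type formulas for $GL(n,\R)$}\label{sec:GL}

This section proves Theorem \ref{thm:C}. The idea is that lengthening $x$ by a simple reflection removes from the image its largest submodule killed by translation to a wall. We show that this operation takes standard modules to standard modules. Throughout, $G=GL(n,\R)$, and modules for $G$ are $(\fg,K)$-modules of finite length.

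\subsection{Standard modules}

Let $\lambda$ be dominant. Replace each factor $D(a,a)$ of $X(c,\lambda)$ by its two characters. Attach to $D(a,b)$ the segment $[a,b]$, and to $\chi(a,\eta)$ the segment $[a,a]$.

By Speh's criterion (see \cite{Moe97} or \cite[\S4]{Pra17}), a product of two factors is irreducible if their segments are not integrally related. It is also irreducible if one factor is an essentially discrete series whose segment contains the other segment. In these cases the two factors commute. In our ordering, the left endpoints increase weakly within each class. So any two factors whose midpoints have strictly decreasing real parts fall under one of these cases. We may therefore reorder $X(c,\lambda)$ so that the real parts of the midpoints increase weakly. It is then the contragredient of a representation of Langlands type, and the following facts apply.

\smallskip
\noindent\textbf{(L)} \emph{Langlands classification} (\cite{Kna94}, \cite[Ch.~IV]{BW00}). The module $X(c,\lambda)$ has a unique irreducible submodule $L(c,\lambda)$. Every irreducible module with infinitesimal character $-\lambda$ is of this form. We have $L(c,\lambda)\simeq L(c',\lambda)$ if and only if the multisets of factors agree, and then $X(c,\lambda)\simeq X(c',\lambda)$. The classes of the $X(c,\lambda)$ span the Grothendieck group. Put
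\[
\|c\|:=\sum_{i<c(i)}(\lambda_i-\lambda_{c(i)})^2.
\]
If $\lambda$ is regular and $L(c',\lambda)$ is a constituent of $X(c,\lambda)$ with $c'\ne c$, then $\|c'\|>\|c\|$. This is \cite[Prop.~IV.4.13]{BW00}, because the real part of the Langlands exponent has squared length $\sum_i(\operatorname{Re}\lambda_i)^2-\frac12\|c\|$.

\smallskip
\noindent\textbf{(W)} \emph{Whittaker models}. Let $\omega(\pi)$ be the dimension of the space of continuous Whittaker functionals on the smooth globalization of the contragredient of $\pi$. The function $\omega$ is additive in exact sequences \cite[\S8]{CHM00}. A representation of Langlands type has a unique Whittaker functional up to a scalar, and it maps injectively to its Whittaker model (\cite[\S2]{Jac09}; see also \cite[\S2.2.3]{Hph20}). Consequently $\omega(X(c,\lambda))=1$, and $\omega$ vanishes on every proper submodule of $X(c,\lambda)$. In particular, $X(c,\lambda)$ has a unique irreducible quotient.

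\subsection{Translation to a wall}

Let $\lambda$ be dominant and regular, and let $\bar\lambda\in\lambda+\Z^n$ be dominant. Let $T$ be the translation functor from infinitesimal character $-\lambda$ to $-\bar\lambda$, and let $T^*$ be the translation functor in the opposite direction. We use the following standard properties (\cite[Ch.~7]{Vog81}, \cite[Ch.~VII]{KV95}, \cite{BG80}).

\begin{enumerate}[\bf(T1)]
\item The functors $T$ and $T^*$ are exact, and $T^*$ is left and right adjoint to $T$.
\item If $L$ is irreducible, then $TL$ is irreducible or zero. If $L$ and $L'$ are irreducible and $TL\simeq TL'\ne0$, then $L\simeq L'$.
\item If the stabilizer of $\bar\lambda$ in $W_\lambda$ has order two, then $[TT^*\pi]=2[\pi]$ in the Grothendieck group.
\end{enumerate}

We also have
\begin{equation}\label{eqn:TX}
TX(c,\lambda)\simeq X(c,\bar\lambda).
\end{equation}
To see this, let $F$ be the finite-dimensional representation defining $T$. Then $X(c,\lambda)\otimes F$ is filtered by modules induced from the tensor products of the inducing representation with the Levi constituents of $F$. Among the weights of $F$, only $\lambda-\bar\lambda$ leads to the infinitesimal character $-\bar\lambda$ \cite[Lem.~7.5]{Hum08}. So $T$ may be applied factor by factor. For $GL(1)$ we have $\chi(a,\eta)\cdot x^l=\chi(a+l,\eta)$. For $GL(2)$, the module $D(a,b)$ is the quotient of $\chi(a,+)\times\chi(b,-)$ by its submodule of dimension $b-a$, and this description is preserved by translation. This proves \eqref{eqn:TX}.

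From \eqref{eqn:TX}, (L) and (W) we obtain
\begin{equation}\label{eqn:omegaT}
\omega(T\pi)=\omega(\pi)
\end{equation}
for every $\pi$ with generalized infinitesimal character $-\lambda$.

Now fix a simple reflection $s=(i\ i')$ of $W_\lambda$, and choose $\bar\lambda$ with stabilizer $\{1,s\}$. Let $\pi^s$ be the largest submodule of $\pi$ killed by $T$. By (T1), it is the kernel of the adjunction map $\pi\to T^*T\pi$. Moreover, a module of the form $T^*\pi'$ has no non-zero submodule killed by $T$.

\begin{lem}\label{lem:fiber}
Let $\mathcal C$ be the set of clans $c'$ with $L(c',\bar\lambda)\simeq L(c,\bar\lambda)$. Then $c*s$ is the unique element of $\mathcal C$ at which $\|\cdot\|$ is largest.
\end{lem}

\begin{proof}
Suppose that $i$ and $i'$ form an arc or are fixed with opposite signs. By (L), $\mathcal C$ then consists of the three clans that agree with $c$ elsewhere and have $(+,-)$, $(-,+)$ or an arc at $(i,i')$. The last one has the largest norm. If $i$ and $i'$ are fixed with equal signs, then $\mathcal C=\{c\}$.

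In all other cases, $\mathcal C$ consists of $c$ and the clan obtained by interchanging $i$ and $i'$. Exactly one of the two satisfies $c(i)<c(i')$, and we must show that the interchange increases its norm. If one of $i,i'$ is fixed, the arc through the other becomes longer. If neither is fixed, the norm increases by $2(\lambda_i-\lambda_{i'})(\lambda_{c(i)}-\lambda_{c(i')})>0$.
\end{proof}

\begin{prop}\label{prop:key}
For regular dominant $\lambda$ and every clan $c$, we have
\[
X(c,\lambda)/X(c,\lambda)^s\simeq X(c*s,\lambda).
\]
\end{prop}

\begin{proof}
Put $\bar X=X(c,\bar\lambda)$ and $Y=T^*\bar X$. By \eqref{eqn:omegaT} and (T3), we have $\omega(Y)=\omega(TY)=2$.

For irreducible $L$ we have $\Hom(Y,L)\simeq\Hom(\bar X,TL)$. By (W) and (T2), this space is non-zero only when $TL$ is the unique irreducible quotient of $\bar X$. That happens for at most one $L$, and the space is then one-dimensional. Hence $Y$ has a unique maximal submodule $Y_0$. We have $\omega(Y/Y_0)=1$ by \eqref{eqn:omegaT}, and so $\omega(Y_0)=1$.

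For $c'\in\mathcal C$, (L) and \eqref{eqn:TX} give $TX(c',\lambda)\simeq\bar X$. Adjunction yields a map $X(c',\lambda)\to Y$ with non-zero image
\[
N_{c'}\simeq X(c',\lambda)/X(c',\lambda)^s.
\]
By (W), we have $\omega(N_{c'})=1$, and $\omega$ vanishes on the proper submodules of $N_{c'}$. In particular $N_{c'}\ne Y$, so $N_{c'}\subset Y_0$. For $c',c''\in\mathcal C$ it follows that
\[
\omega(N_{c'}\cap N_{c''})\ge\omega(N_{c'})+\omega(N_{c''})-\omega(Y_0)=1.
\]
Hence $N_{c'}=N_{c'}\cap N_{c''}=N_{c''}$. Thus all the $N_{c'}$ are one and the same module $N$, and $TN\simeq\bar X$.

Let $L(c',\lambda)$ be an irreducible submodule of $N$. Since $N\subset Y$, its translate is non-zero. This translate embeds both in $\bar X$ and in $X(c',\bar\lambda)$, so $c'\in\mathcal C$ by (L). On the other hand, $N$ is a quotient of $X(c*s,\lambda)$. By (L), either $c'=c*s$ or $\|c'\|>\|c*s\|$, and Lemma \ref{lem:fiber} excludes the second possibility.

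So the unique irreducible submodule of $X(c*s,\lambda)$ is not killed by $T$. Therefore $X(c*s,\lambda)^s=0$, and $N\simeq X(c*s,\lambda)$.
\end{proof}

\subsection{The solution functor}

Fix $\sigma$ and $\lambda$. For $\nu\in\lambda+\Z^n$, let $\sigma_\nu$ be the product of $\sigma$ and the character $\operatorname{diag}(y_1,\dots,y_n)\mapsto\prod y_i^{\nu_i-\lambda_i}$ of $M$. This agrees with our earlier notation, and the signs of the clan $c_{\sigma_\nu}$ do not depend on $\nu$.

Let $P$ be a module in the category $\mathcal O$ with weights in $\lambda-\rho+\Z^n$. It becomes a $(\fg,M)$-module if $M$ acts on the weight $\nu-\rho$ by $\sigma_\nu$. Define
\[
\cS(P):=\Hom_{\fg,M}(P,C^\infty(G))_K.
\]
Here $\fg$ and $M$ act on $C^\infty(G)$ by right translation, and $G$ acts on the space of homomorphisms by left translation. The functor $\cS$ is contravariant and left exact. Evaluation at $v_\nu$ identifies $\cS(\cM(\nu))$ with $I(\sigma_\nu,-\nu)_K$, and $\cS$ takes the inclusion $\cM(\mu)\subset\cM(\lambda)$ to $\cD_{\lambda,\mu}$.

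\begin{lem}\label{lem:ST}
The functor $\cS$ intertwines translation from $\nu$ to $\nu'$ on $\mathcal O$ with translation from $-\nu$ to $-\nu'$ on $(\fg,K)$-modules.
\end{lem}

\begin{proof}
Let $F$ be a rational representation of $GL(n,\C)$. To $\phi\in\cS(P\otimes F)$ and $v\in P$ we attach the $F^*$-valued function on $G$ given by
\[
g\longmapsto\big(w\mapsto\phi(v\otimes g^{-1}w)(g)\big).
\]
This defines a natural isomorphism $\cS(P\otimes F)\simeq\cS(P)\otimes F^*$. On $C^\infty(G)$, the left and right actions of the center of $\cU(\fg)$ differ by the principal anti-automorphism. So $\cS$ replaces a generalized infinitesimal character by its negative. Projecting to infinitesimal characters proves the lemma.
\end{proof}

We write $T$ and $T^*$ for the corresponding functors on $\mathcal O$ as well.

\subsection{Proof of Theorem \ref{thm:C}}

First let $\lambda$ be regular, and let $J_x\subset\cS(\cM(x\lambda))$ be the image of $\cD_{\lambda,x\lambda}$. Let $s$ be a simple reflection with $xs>x$, so that $\cM(xs\lambda)\subset\cM(x\lambda)$. Translation to the $s$-wall takes both Verma modules to $\cM(x\bar\lambda)$. Moreover, $\cM(xs\lambda)$ is a quotient of $T^*\cM(x\bar\lambda)$. For these facts see \cite[Ch.~2]{Jan79} or \cite[Ch.~7]{Hum08}.

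Consider the map
\[
\cD_{x\lambda,xs\lambda}\colon\cS(\cM(x\lambda))\longrightarrow\cS(\cM(xs\lambda)).
\]
Its kernel is $\cS(\cM(x\lambda)/\cM(xs\lambda))$, which is killed by $T$ by Lemma \ref{lem:ST}. By the same lemma, its target embeds in $T^*\cS(\cM(x\bar\lambda))$, and so has no non-zero submodule killed by $T$. The kernel of its restriction to $J_x$ is therefore exactly $J_x^s$. Thus
\[
J_{xs}\simeq J_x/J_x^s.
\]
Since $J_1=X(c_\sigma,\lambda)$, Proposition \ref{prop:key} and induction on the length give $J_x\simeq X(c_\sigma*x,\lambda)$.

For an arbitrary dominant $\lambda$, put $\lambda'=\lambda+(n,n-1,\dots,1)$, which is dominant and regular. Translation from $\lambda'$ to $\lambda$ takes $\cM(x\lambda')\subset\cM(\lambda')$ to $\cM(x\lambda)\subset\cM(\lambda)$. By Lemma \ref{lem:ST} and exactness, it takes the image of $\cD_{\lambda',x\lambda'}$ to the image of $\cD_{\lambda,x\lambda}$. The first assertion now follows from \eqref{eqn:TX}.

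The restriction of $X(c_\sigma*x,\lambda)$ to $K$ is induced from the restriction of its inducing representation to a conjugate of $S$. Frobenius reciprocity gives the multiplicity formula. \qed

\subsection{Other parameters}

Let $\lambda$ now be arbitrary, and write
\[
I(\sigma,-\lambda)_K=\chi(-\lambda_1,\eta_1)\times\cdots\times\chi(-\lambda_n,\eta_n).
\]
The root $\epsilon_i-\epsilon_j$ lies in $\Sigma$ if and only if $i$ and $j$ are in the same class and $\eta_i\ne\eta_j$. Only these roots need to satisfy the dominance condition.

\begin{cor}\label{cor:ext}
Let $\cM(\mu)\subset\cM(\lambda)$.
\begin{enumerate}[\normalfont(1)]
\item Suppose that $\pr\lambda\alpha\ge0$ for all $\alpha\in\Sigma\cap\Delta^+$. Let $\lambda^+$ be the dominant element of $W_\lambda\lambda$. Then $\Sol(\lambda,\mu;\sigma)\simeq\Sol(\lambda^+,\mu;\sigma_{\lambda^+})$, and Theorem \ref{thm:C} applies to the right-hand side.
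\item Suppose that $\pr\mu\alpha\le0$ for all $\alpha\in\Sigma\cap\Delta^+$. Then
\[
[\Sol(\lambda,\mu;\sigma):V]=[\Sol(-\mu,-\lambda;\sigma_\mu):V]+\dim E_V(\sigma)-\dim E_V(\sigma_\mu),
\]
and \textup{(1)} applies to the right-hand side.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Divide each class into maximal runs of equal signs. By the hypothesis, $\lambda^+$ is obtained from $\lambda$ by permuting entries within runs. The root joining two consecutive members of a run is inert and belongs to $\Pi_\lambda$. So $\cD_{\lambda^+,\lambda}$ is bijective by Theorem \ref{thm:A}.

(2) The transpose of $\cD_{\lambda,\mu}$ is a non-zero intertwining differential operator from $I(\sigma_\mu,\mu)$ to $I(\sigma,\lambda)$, hence a multiple of $\cD_{-\mu,-\lambda}$. The two images are contragredient to each other, and every representation of $O(n)$ is self-dual. Finally, $\Sigma(\sigma_\mu,-\mu)=\Sigma$.
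\end{proof}

\begin{rem}
Property (W) is where the group $GL(n,\R)$ is essential. For $Sp(4,\R)$, a holomorphic discrete series can be a submodule of a standard module induced from generic data. Our proof of Proposition \ref{prop:key} does not apply there.
\end{rem}

\section{Examples}\label{sec:ex}

We end by recovering formulas of \cite{KO21} and giving two examples in arbitrary rank.

\subsection{The operator $\square_s$ for $\wSL(3,\R)$}

Here $K=SU(2)$, and $H_\alpha$ has the eigenvalues $-j,-j+1,\dots,j$ on the representation $V_j$ of dimension $2j+1$. We have $\beta=\alpha_1+\alpha_2$ and $m=1$, and the two numbers $\pr\lambda{\alpha_i}$ are $(1\pm s)/2$.

Let $\sigma=\mathbb H$ be the two-dimensional representation of $M$. All $\kappa_\alpha(\mathbb H)$ vanish, so $\Sigma$ consists of the roots with $\pr\lambda\alpha\in\frac12+\Z$. By Theorem \ref{thm:A}, solutions exist exactly when $s\in2\Z$. In that case, take for $\gamma_1$ a simple root with $a_1=a:=(|s|+1)/2$; then $r=1$. For $j\in\frac12+\Z_{\ge0}$, the operator $H_{\gamma_1}^2$ has the simple eigenvalues $(\frac12)^2,(\frac32)^2,\dots,j^2$ on $E_{V_j}(\mathbb H)$. Hence
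\[
d_{V_j}=\sum_{l\ge0,\ |a-1-l|\le j}(-1)^l=\begin{cases}1&\text{if }j\in a+2\Z_{\ge0},\\0&\text{otherwise}.\end{cases}
\]
By Theorem \ref{thm:B}(2), the $K$-types are the $V_j$ with $j\in(|s|+1)/2+2\Z_{\ge0}$, each occurring once. This is the formula in \cite{KO21}.

\begin{rem}\label{rem:SL3}
Every operator for $\wSL(3,\R)$ is covered by our results. Consider first those of the form \eqref{eqn:refl}. If $\beta$ is simple, Theorem \ref{thm:B}(1) applies. Let $\beta=\alpha_1+\alpha_2$. If $\beta\in\Sigma$, then $\sigma$ is a character and at most one of $\alpha_1,\alpha_2$ lies in $\Sigma$, so Theorem \ref{thm:B}(1) applies with a suitable $\gamma_1$. If $\beta\notin\Sigma$, then $r\le1$ unless $\sigma$ is a character and $\lambda$ is dominant and integral; that case falls under Theorem \ref{thm:C}.

For the remaining operators with $\mu\neq\lambda$, the parameter $\lambda$ is integral, and either $\lambda$ or $-\mu$ is dominant. Corollary \ref{cor:ext} applies if $\sigma$ is a character, and $\Sigma=\emptyset$ if $\sigma=\mathbb H$.
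\end{rem}

\subsection{Genuine solutions for $\wSL(n,\R)$}

Let $n\ge3$, and let $\sigma$ be genuine. Again all $\kappa_\alpha(\sigma)$ vanish. Take $\beta=\epsilon_i-\epsilon_j$ with $\lambda_i-\lambda_j\in\Z_{>0}$. By Proposition \ref{prop:refl}, the operator $\cD_{\lambda,s_\beta\lambda}$ has a non-zero solution if and only if $\lambda_l-\lambda_i\in\frac12+\Z$ for some $l$ with $i<l<j$. The number of such $l$ is $r$. If there is exactly one, then \eqref{eqn:dV} is the $K$-type formula.

\subsection{The highest root for $GL(n,\R)$}

Let $n\ge4$, let $\lambda=\rho$, and let $\sigma$ be trivial, so that the signs of $c_\sigma$ alternate. Write $s_i=(i\ i+1)$. The reflection in the highest root is
\[
x=s_1\cdots s_{n-2}s_{n-1}s_{n-2}\cdots s_1,
\]
and $\cD_{\rho,x\rho}$ has order $(n-1)^2$. The first $n-1$ letters create an arc and stretch it to $(1,n)$. The next $n-3$ letters create a second arc and stretch it to $(2,n-1)$. The last letter changes nothing, and the remaining fixed points carry their original signs. With $S=O(2)^2\times O(1)^{n-4}$, Theorem \ref{thm:C} gives
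\[
[\Sol(\rho,x\rho;\mathbf 1):V]=\dim V^M-\sum_{k,l\ge0}\dim\Hom_S\big(V,\ \tau_{n+2k}\boxtimes\tau_{n-2+2l}\boxtimes\mathbf 1\big).
\]

\end{document}
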